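\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\out}{\mathit{out}}
\newcommand{\tin}{\mathrm{open}}
\newcommand{\tout}{\mathrm{close}}
\setlist[enumerate]{label=(\alph*),nosep}

\title{Safe and Complete Genome Assembly with $k$ Walks\\ in Linear and Almost-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A genome with at most $k$ linear chromosomes can be modelled as a collection of at most $k$ walks from $s$ to $t$ that cover the arcs of an assembly graph. A walk is \emph{safe} if it occurs in every such collection. For a strongly connected graph with $n$ nodes and $m$ arcs, Cairo et al.\ used their \emph{hydrostructure} to list all maximal safe walks in $O(m^2n+\out)$ time, and in $O(mn+\out)$ time for $k\in\{1,\infty\}$, where $\out$ is the output size. They left open the case of general graphs with $1<k<\infty$.

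We reduce the time to $m^{1+o(1)}+O(\out)$ for all $k$, also when only a subset of the graph has to be covered. For every fixed $k$, and for $k=\infty$, we obtain the optimal bound $O(m+\out)$ on \emph{every} directed graph. The same bound holds for arc-covering collections of $k\ge2$ closed walks, improving on $O(mn)$. The algorithms rest on a characterisation of safety by dominators and antichains that needs no connectivity assumption.

Two reductions limit further progress when $k$ is part of the input. Linear time on strongly connected graphs would decide bipartite perfect matching in linear time. On general graphs, even acyclic ones, time $O((m+\out)^{3/2-\varepsilon})$ would refute the standard hypothesis on detecting short directed cycles.
\end{abstract}

\section{Introduction}

Sequencing reads rarely determine a genome uniquely. The \emph{safe and complete} approach of Tomescu and Medvedev~\cite{TM} fixes a notion of solution in the assembly graph and asks for all walks that every solution contains. Assembly graphs have millions of arcs, so it matters whether these walks can be found about as fast as they can be written down.

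\paragraph{State of the art in safe and complete assembly.}
When a solution is one closed arc-covering walk, the safe walks are the \emph{omnitigs}~\cite{TM}. The maximal ones can be listed in $O(mn)$ time~\cite{omni}, and in $O(m+\out)$ time~\cite{macro}, where $\out$ is their total length. Cairo, Khan, Rizzi, Schmidt, Tomescu and Zirondelli~\cite{hydro} introduced the \emph{hydrostructure} to treat solutions made of several walks. They obtained $O(mn)$ time for $k\ge2$ closed walks, and $O(mn+\out)$ time for one or arbitrarily many $s$-$t$ walks. For at most $k$ walks from $s$ to $t$ in a strongly connected graph, their bound is $O(m^2n+\out)$. Their later work on cut paths~\cite{cut} gives $O(mn+\out)$ for node-covering sets of closed walks.

Linear time is known for two neighbouring problems. One asks for the walks common to all $s$-$t$ walks, with nothing to cover~\cite{st}. The other asks for safe \emph{sequences}, which may have gaps, when the number of covering walks is unrestricted. Sena, Rizzi and Tomescu~\cite{seq} and Sena and Tomescu~\cite{seq2} solve it with dominator trees. For path covers of bounded size in acyclic graphs, C\'aceres et al.~\cite{multi} find the safe paths in polynomial time using flows.

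\paragraph{Limitations of the existing algorithms.}
The algorithms of~\cite{hydro} explore the whole graph for each of up to $\Theta(n)$ candidate walks. Thus they can take $\Theta(mn)$ time even when the output is small, however fast flows are computed. For $1<k<\infty$ they also need strong connectivity. Without it, a component can be entered and left at several places, and the characterisation and algorithms for this case were left open~\cite[Appendix~D.1]{hydro}.

\paragraph{Formulation of the models.}
We use the models of~\cite{hydro}, and allow nodes as well as arcs in the set to be covered.

\begin{definition}[Covers and safety]
Let $G=V\cup E$ be a directed graph, $s,t\in V$, $\emptyset\ne F\subseteq V\cup E$ and $1\le k\le\infty$. A \emph{$k$-cover} is a collection of at most $k$ walks from $s$ to $t$ that together visit all of $F$. A walk is \emph{$k$-st safe} if every $k$-cover has a member containing it as a subwalk. A walk is \emph{$k$-circular safe} if the same holds for every arc-covering collection of at most $k$ closed walks, each read periodically.
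\end{definition}

In the linear ($s$-$t$) models we assume that a $k$-cover exists. In the circular models we assume, as is customary, that $G$ is strongly connected and is not a cycle.

\section{Contributions}

\paragraph{Output-sensitive enumeration.}
Our main result is the following; Table~\ref{tab} compares it with earlier bounds. All our enumeration algorithms are deterministic and run on a word RAM.

\begin{theorem}\label{thm:main}
All maximal safe walks can be listed, without repetitions, within the following times.
\begin{enumerate}
\item $k$-st safety, $G$ strongly connected, any $F$: \ $\min\{2^{O(k)}m,\ m^{1+o(1)}\}+O(\out)$.
\item $k$-st safety, any $G$, $F=E$: \ $2^{O(k)}(m+\out)$.
\item $\infty$-st safety, any $G$, any $F$: \ $O(m+\out)$.
\item $k$-circular safety, $2\le k\le\infty$: \ $O(m+\out)$.
\end{enumerate}
In (a), (c) and (d) there are $O(m)$ maximal safe walks, and $\out=O(mn)$.
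\end{theorem}

The last bound sharpens the estimate $\out=O(n^3)$ given in~\cite{hydro} for the linear models.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|c|c|}
\hline
\textbf{Model} & \textbf{Graphs} & \textbf{Previous}~\cite{hydro} & \textbf{New}\\\hline
$k$-circular, $k\ge2$ & strongly connected & $O(mn)$ & $O(m+\out)$\\
$1$-st and $\infty$-st & all & $O(mn+\out)$ & $O(m+\out)$\\\hline
$k$-st, fixed $k$ & strongly connected & $O(m^2n+\out)$ & $O(m+\out)$\\
$k$-st, any $k$ & strongly connected & $O(m^2n+\out)$ & $m^{1+o(1)}+O(\out)$\\\hline
$k$-st, fixed $k$ & all & open & $O(m+\out)$\\
$k$-st, any $k$ & all & open & not $O((m+\out)^{3/2-\varepsilon})$\,$^\dagger$\\\hline
\end{tabular}
\caption{Enumeration times for arc-covering solutions. The entry marked $\dagger$ is conditional (Section~\ref{sec:lower}).}
\label{tab}
\end{table}

\paragraph{A characterisation for all graphs.}
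The safety of a walk depends only on a central part, its \emph{heart}. We show that a heart can be $k$-st safe for only two reasons (Theorem~\ref{thm:char}). Either it is safe however many walks are allowed, which can be read off two dominator trees, or there are $k+1$ elements of $F$ such that every walk between two of them contains it. For $F=E$ this holds in every graph.

\paragraph{Techniques.}
The second reason asks for an antichain in a reachability order that changes with the heart. In a strongly connected graph we reduce all these questions to a constant number of instances of one problem: detecting an antichain in a window that slides over a \emph{fixed} order. We solve it in two ways, by adding deletions to the frontier antichains of C\'aceres et al.~\cite{frontier}, and by using the nested optimal cuts of parametric flow~\cite{GGT}. In a general graph, the components interact through a dynamic program with $2^{O(k)}$ states.

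\section{Preliminaries}

\paragraph{Graph Notations.}
Loops and parallel arcs are allowed. Nodes and arcs are both called \emph{elements}. We treat $G$ as a digraph on its elements, with a \emph{link} from the tail of each arc to the arc, and from the arc to its head. So an arc has one predecessor and one successor. A \emph{walk} $W=w_0\dots w_\ell$ of \emph{length} $\ell\ge0$ follows links, and a \emph{path} repeats no element. Maximal safe walks then start and end in nodes; dropping these gives the arc-to-arc convention of~\cite{hydro}. A strongly connected component (SCC) is \emph{trivial} if it has one element.

In the linear models we delete all elements that are on no $s$-$t$ walk, so $G$ has size $O(m)$. Covering $E$ is the same as covering every element, so we write this case as $F=G$. Such a cover uses every link.

Given a root $\rho$, we say that $v$ \emph{dominates} $y$ if every $\rho$-$y$ walk visits $v$. The set $D(v)$ of these $y$ is the subtree of $v$ in the dominator tree. If $(x,y)$ is a link, every dominator of $y$ other than $y$ dominates $x$. \emph{Post-dominators} are dominators in the reversed graph.

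\paragraph{Safety Notations.}
Fix a walk $W=w_0\dots w_\ell$. The elements $w_1,\dots,w_{\ell-1}$ are \emph{inner}, and all other elements of $G$ are \emph{outer}. A walk is \emph{$W$-free} if it does not contain $W$. We write $x\preceq y$ if there is a $W$-free $x$-$y$ walk, and otherwise say that $W$ \emph{separates} $x$ from $y$. If $W$ separates some $x$ from some $y$ that $x$ reaches, then $W$ is \emph{bridge-like}. We use three facts throughout.
\begin{enumerate}[label=(F\arabic*)]
\item Two $W$-free walks glued at an outer element form a $W$-free walk.
\item If $\ell\ge1$, a path that starts in $w_\ell$ or ends in $w_0$ is $W$-free.
\item A bridge-like $W$ is a path and separates $w_0$ from $w_\ell$ (see also~\cite{cut}).
\end{enumerate}
For (F3), write an $x$-$y$ path as $XWY$. As $X$ and $Y$ avoid the elements of $W$, replacing $W$ by a $W$-free $w_0$-$w_\ell$ walk would give a $W$-free $x$-$y$ walk.

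A \emph{join} is a node with at least two predecessors, and a \emph{split} is a node with at least two successors. In the linear models, $s$ also counts as a join and $t$ as a split. The \emph{univocal extension} $U(W)$ is obtained by prepending the predecessor of the first element until that element is a join, and symmetrically appending successors until a split is reached. Both added parts are paths. A solution walk contains $W$ iff it contains $U(W)$. Also, if $W'$ is a subwalk of $U(W)$, then so is $U(W')$.

A \emph{heart} is either a single element or a walk in which $w_1$ is a join and $w_{\ell-1}$ is a split. In the second case it is \emph{non-trivial}; then $\ell\ge2$, and $w_0,w_\ell$ are arcs. Every walk has a heart as a subwalk whose univocal extension contains the whole walk: keep deleting $w_0$ while $w_1$ is not a join, and $w_\ell$ while $w_{\ell-1}$ is not a split.

We rely on the following known results. For antichains $A,B$ of equal size in a partial order, say that $B$ is \emph{above} $A$ if each $b\in B$ has some $a\in A$ with $a\le b$.

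\begin{theorem}\label{thm:known}
Let $M$ denote the size of the input digraph.
\begin{enumerate}
\item \emph{(Dominators~\cite{dom})} The dominator tree can be computed in $O(M)$ time.
\item \emph{(Dilworth~\cite{dil})} A finite preorder without an antichain of size $k+1$ is a union of $k$ chains.
\item \emph{(Closures~\cite{picard,flow})} For polynomially bounded integer vertex weights, a predecessor-closed set of maximum weight can be computed deterministically in $M^{1+o(1)}$ time.
\item \emph{(Path covers~\cite{mpc})} If $k$ paths can cover the vertices of an acyclic digraph, a minimum such cover can be computed in $O(k^2M)$ time.
\item \emph{(Frontier antichains~\cite{frontier})} ``Above'' is a partial order on antichains. If all antichains have size at most $\kappa$, it has at most $2^\kappa$ maximal members.
\item \emph{(Circular safety~\cite[Section~5]{hydro})} For $k\ge2$, a non-trivial heart $W$ is $k$-circular safe iff it is bridge-like and its \emph{river} $\{x: w_0\not\preceq x,\ x\not\preceq w_\ell\}$ is non-empty.
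\end{enumerate}
\end{theorem}

\section{Forced Walks}

A dominator tree tells us which elements cannot be avoided. For safety we also need to know which of them must be traversed contiguously. The proofs for this section are in Appendix~\ref{app:forced}.

\begin{definition}[Forced walks]
Let $\rho$ reach every element. The walk $L_\rho(v)$ is the longest common suffix of all $\rho$-$v$ walks that visit $v$ only at their end. If every element reaches $\rho$, then $R_\rho(v)$ is the longest common prefix of all $v$-$\rho$ walks that visit $v$ only at their start.
\end{definition}

\paragraph{Properties.}
One forced walk per element describes every walk that separates the root from something. The symmetric statements hold for $R_\rho$.

\begin{lemma}\label{lem:forced}
A walk ending in $v$ separates $\rho$ from $y$ iff it is a suffix of $L_\rho(v)$ and $y\in D(v)$. Each $L_\rho(v)$ is a downward path in the dominator tree, and $L_\rho(c)$ is a suffix of $L_\rho(v)c$ for every child $c$ of $v$. The first elements and lengths of all $L_\rho(v)$ can be computed in linear time.
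\end{lemma}

\paragraph{Implementation.}
Our algorithms produce \emph{lists} of bridge-like walks. Each walk is stored by its ends and its length, as a piece of a stored tree or path. It is filed under one of its ends, and the \emph{load} of the list is the largest number of walks filed under one element. A \emph{catalogue} is a list of safe bridge-like walks such that every safe heart is a subwalk of one of them. The total length of a catalogue may far exceed $\out$, but its redundant members need not be expanded.

\begin{lemma}\label{lem:report}
Given a catalogue of load $c$, the maximal safe walks can be listed in $O(c(m+\out))$ time. There are $O(cm)$ of them, each of length $O(n)$.
\end{lemma}

\section{Safety in Circular Models}

Strong bridges can be found from the two dominator trees of an arbitrary root~\cite{ILS}. Bridge-like hearts can be found in the same way if the root is outer, and two roots suffice to ensure this. The river can then be tested in the tree (see Appendix~\ref{app:circ} for the proofs).

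\begin{lemma}\label{lem:circ}
Let $k\ge2$ and let $W$ be a suffix of $L_\rho(v)$. If some link leads from $D(v)$ to an outer element not in $D(v)$, then $W$ is $k$-circular safe. If $W$ is a non-trivial heart, the converse holds.
\end{lemma}

This condition reduces to two subtree minima, which gives Theorem~\ref{thm:main}(d).

\section{Safety in Linear Models}

We begin with an unrestricted number of walks. Let $F^*$ consist of the elements that dominate some element of $F$ from the root $s$, or post-dominate one towards the root $t$. Every cover visits all of $F^*$. The proofs for this section are in Appendix~\ref{app:lin}.

\begin{theorem}[$\infty$-st Safe Hearts]\label{thm:inf}
A heart is $\infty$-st safe iff it is a suffix of $L_s(v)$ or a prefix of $R_t(v)$ for some $v\in F^*$.
\end{theorem}

Thus the walks $L_s(v)$ and $R_t(v)$ with $v\in F^*$ form a catalogue of load two. Theorem~\ref{thm:main}(c) follows by Lemmas~\ref{lem:forced} and~\ref{lem:report}.

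With only $k$ walks, any $k+1$ elements of $F$ include two that share a walk. This pigeonhole argument turns out to be the only new source of safety.

\begin{theorem}[$k$-st Safe Hearts]\label{thm:char}
Let $k<\infty$, and suppose that $G$ is strongly connected or that $F=G$. A heart $W$ is $k$-st safe iff
\begin{enumerate}
\item it is $\infty$-st safe, or
\item there are $k+1$ outer elements of $F$ such that $W$ separates each of them from each other one.
\end{enumerate}
\end{theorem}

For strongly connected graphs, (b) is the antichain form of the condition in~\cite{hydro} that $k$ walks cannot cover the river. For general graphs, the difficulty is to show that covering the inner elements never costs an additional walk.

\section{Simultaneous Computation of Antichains}

It remains to test Theorem~\ref{thm:char}(b) for all hearts together. The lemmas of this section are proved in Appendix~\ref{app:anti}. Write $T_\kappa(M)=\min\{2^{O(\kappa+1)}M,\ M^{1+o(1)}\}$.

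\paragraph{Antichains in Sliding Windows.}
All our tests inside an SCC reduce to the following problem.

\begin{lemma}\label{lem:window}
Let $H$ be a digraph of size $M$ with some vertices marked, and let $\kappa\ge1$. Let $\alpha,\beta$ be vertex labellings with values in $\{0,\dots,N\}$, $N=O(M)$, both non-decreasing along edges. Let $\lambda(j)$ be the least $i$ such that the window
\[B(i,j)=\{x:\alpha(x)\le i,\ \beta(x)\ge j\}\]
contains $\kappa$ marked vertices that are pairwise unreachable in $H$, or $N+1$ if there is none. Then $\lambda(0),\dots,\lambda(N)$ can be computed in $T_\kappa(M)$ time.
\end{lemma}

\paragraph{Reduction to Few Windows.}
The following definition allows an antichain inside an SCC to interact with the rest of the graph.

\begin{definition}[Wide walks]
Let $C$ be a non-trivial SCC, $P,Q\subseteq C$ and $\kappa\ge0$. A walk in $C$ is \emph{$(P,Q,\kappa)$-wide} if there is a \emph{witness} $A\subseteq F\cap C$ of size $\kappa$ such that the walk separates $x$ from $y$ for all distinct $x,y\in A$, and for all $(x,y)$ in $P\times Q$, $P\times A$ and $A\times Q$.
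\end{definition}

If $P$ and $Q$ are non-empty, all wide walks lie on one path. Rivers move monotonically along a bridge-like walk~\cite{hydro,cut}, and we extend this to windows along the whole path. If instead the first element is fixed, the wide walks form a tree, and a traversal of the tree supplies the windows.

\begin{lemma}\label{lem:wide}
In $T_\kappa(|C|)$ time one can compute a list of $(P,Q,\kappa)$-wide walks, of load one, whose members contain as subwalks:
\begin{enumerate}
\item if $P,Q\ne\emptyset$, all $(P,Q,\kappa)$-wide walks other than single elements of $F$;
\item if $Q=\emptyset$, $\kappa\ge2$ and $\rho\in P$ is given, all $(P,Q,\kappa)$-wide walks of positive length starting in $\rho$.
\end{enumerate}
\end{lemma}

An \emph{entry} of $C$ is an element of $C$ that is $s$ or has a predecessor outside $C$. \emph{Exits} are symmetric, and entries and exits are \emph{terminals}. A few elements associated with the terminals bring every relevant heart into one of the two cases above.

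\begin{lemma}\label{lem:local}
Suppose that $C=G$ or $F=G$. Let $C$ have $b$ terminals, let $P$ be a set of entries and $Q$ a set of exits, possibly empty, and let $\kappa\ge2$. In $O(b^2T_\kappa(|C|))$ time one can compute a list of $(P,Q,\kappa)$-wide walks, of load $O(b^2)$, whose members contain every $(P,Q,\kappa)$-wide heart that is not $\infty$-st safe.
\end{lemma}

\paragraph{Applications.}
For strongly connected $G$, apply Lemma~\ref{lem:local} with $C=G$, $b\le2$, $P=Q=\emptyset$ and $\kappa=k+1$. All listed walks are safe by the pigeonhole argument. Together with the catalogue for $k=\infty$, they form a catalogue of constant load by Theorem~\ref{thm:char}. Lemma~\ref{lem:report} now proves Theorem~\ref{thm:main}(a).

In a general graph with $F=G$, at most $k$ links cross each gap in a topological order of the SCCs. A dynamic program over these gaps supplies the parameters $(P,Q,\kappa)$ for each SCC, and handles the hearts that meet several SCCs. Appendix~\ref{app:general} gives the details and proves Theorem~\ref{thm:main}(b).

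\section{Lower Bounds}\label{sec:lower}

One would like a single bound $O(m+\out)$ for all graphs and all $k$. There are two obstacles. The \emph{Cycle Hypothesis}~\cite{AHRVW,PVW} asserts that for every $\varepsilon>0$ there is an $h$ such that no algorithm, even a randomised one, detects directed cycles with $h$ arcs in $O(m^{2-\varepsilon})$ time.

\begin{theorem}\label{thm:lower}
Consider listing the maximal $k$-st safe walks with $F=E$ and $k$ part of the input.
\begin{enumerate}
\item An $O(m+\out)$-time algorithm for strongly connected graphs would decide in linear time whether a bipartite graph has a perfect matching.
\item Let $1\le c\le3/2$. An $O((m+\out)^c)$-time algorithm for acyclic graphs would detect directed cycles of any fixed length in randomised $\tilde O(m^{c+1/2})$ time, and triangles in $\tilde O(m^{c/2+3/4})$ time. In particular, $c<3/2$ contradicts the Cycle Hypothesis.
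\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:lower}. Under the hypothesis, strong connectivity cannot be removed from the almost-linear bound in Theorem~\ref{thm:main}(a).

\section{Conclusion}

For any fixed number of arc-covering walks, open or closed, safe and complete assembly takes time linear in the input and output. When the number of open walks is part of the input, almost-linear time is achievable on strongly connected graphs, and conditionally impossible on general graphs. We have not determined the exact exponent in the latter case, or whether the factor $2^{O(k)}$ can be made polynomial. We have also not treated subset visibility~\cite{hydro}, or subset covering beyond parts (a) and (c) of Theorem~\ref{thm:main}.

\appendix

\section{Omitted Proofs on Forced Walks}\label{app:forced}

\begin{proof}[Proof of Lemma~\ref{lem:forced}]
If $y\in D(v)$, every $\rho$-$y$ walk contains $L_\rho(v)$, ending at its first visit to $v$. Conversely, let $W$ end in $v$ and separate $\rho$ from $y$. Then $y\in D(v)$. Write a $\rho$-$y$ path as $XWY$, and let $Z$ be a $\rho$-$v$ walk that visits $v$ only at its end. The walk $ZY$ contains $W$ and visits $v$ once, so $W$ is a suffix of $Z$. This proves the first claim.

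The elements of $L_\rho(v)$ dominate $v$ and are consecutive on a $\rho$-$v$ path, so they form a tree path. Call a predecessor of $x$ \emph{extra} if it is not the parent of $x$. A tree path $w_0\dots w_\ell$ with $w_\ell=v$ is a suffix of $L_\rho(v)$ iff
\begin{equation}\label{eq:extra}
\text{all extra predecessors of } w_1,\dots,w_\ell \text{ lie in } D(v).
\end{equation}
Indeed, a walk from $\rho$ avoids $D(v)$ before its first visit to $v$. Under \eqref{eq:extra}, tracing it backwards from that visit follows the tree path. Conversely, suppose the tree path is a suffix of $L_\rho(v)$ and some $w_i$, $i\ge1$, has an extra predecessor $x\notin D(v)$. A $\rho$-$x$ path avoiding $v$, followed by $w_i\dots w_\ell$, gives a contradiction. Since $D(c)\subseteq D(v)$, criterion~\eqref{eq:extra} also proves the claim about children.

For the algorithm, number the tree in preorder, so that each $D(v)$ is an interval. Record the least and greatest number of an extra predecessor of each element. Process the tree top-down. At $v$ we hold the start of $L_\rho(v)$ and a queue of its later elements that have extra predecessors. The queue reports the minimum and maximum of the recorded numbers in amortised constant time.

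If the queue is empty, each child inherits the start and gets an empty queue. Otherwise let $x$ be its last member. At most one child $c$ has all extra predecessors of $x$ in $D(c)$, and this child inherits the start and the queue. Every other child gets the tentative start $x$ and an empty queue. At each child $c$, append $c$ to the queue if it has extra predecessors. Then, while some queued element has an extra predecessor outside $D(c)$, remove the front element and make it the start. By \eqref{eq:extra} this finds $L_\rho(c)$. Each element is queued at most once and no queue is copied, so the time is linear.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:report}]
For each catalogued $W$, the walk $U(W)$ is safe and consists of three paths, so its length is $O(n)$. Every safe walk lies in the univocal extension of a safe heart, and hence in one of these $U(W)$. We must select the maximal ones.

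Compute the lengths of the left and right extensions of all elements in $O(m)$ time, by memoisation. Bucket-sort the catalogue by decreasing length of $U(W)$. In this order, output $U(W)$ unless $W$ has been crossed out. After outputting it, scan it and cross out every catalogued $W'$ that occurs in it. To do so, at each position consider the at most $c$ walks $W'$ filed under the current element. By (F3), $W'$ occurs there iff its other end appears at the offset given by its length. This is a constant-time test.

Now $W'$ occurs in $U(W)$ iff $U(W')$ does. So each skipped extension lies in a reported walk, and no reported walk lies in an earlier one. By the ordering, none lies in a later one either. The scans take $O(c\cdot\out)$ time.
\end{proof}

\section{Safety in Circular Models}\label{app:circ}

\begin{proof}[Proof of Lemma~\ref{lem:circ}]
Let $(x,y)$ be such a link. As $y\notin D(v)$, we have $\rho\preceq y$, whereas $\rho\not\preceq x$ by Lemma~\ref{lem:forced}. By (F1), $W$ separates $y$ from $x$. Some closed walk of each solution uses $(x,y)$, and therefore contains $W$.

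Conversely, suppose that every link leaving $D(v)$ ends in an inner element. Note that $\rho,w_0\notin D(v)$. From $x\in D(v)$, walk towards $\rho$ until first leaving $D(v)$, and then follow $W$ to its end. This avoids $w_0$, so $x\preceq w_\ell$. For $x\notin D(v)$, take a $v$-$x$ path, and let $w_i$ follow its last element in $D(v)$. Then $w_0\dots w_i$ followed by the rest of the path avoids $v$, so $w_0\preceq x$. The river is empty, and Theorem~\ref{thm:known}(f) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(d)]
Choose as roots two arcs with the same tail. A safe non-trivial heart $W$ is bridge-like, hence a path, so one root $\rho$ is outer. By (F1) and (F3), $W$ separates $\rho$ from $w_\ell$ or $w_0$ from $\rho$. So it is a suffix of $L_\rho(w_\ell)$ or a prefix of $R_\rho(w_0)$. We therefore obtain a catalogue of constant load as follows. Take all single elements. For both roots and every $v$, add the longest suffix of $L_\rho(v)$ of positive length that satisfies the condition of Lemma~\ref{lem:circ}, if any. Do the same in the reversed graph.

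To find these suffixes, consider a link $(x,y)$ with $x\in D(v)$. If $y$ dominates $x$, the link satisfies the condition iff $\mathrm{depth}(y)\le\mathrm{depth}(w_0)$. Otherwise $y$ is not an ancestor of $x$ but its parent is, and the link satisfies the condition iff $\mathrm{depth}(y)\le\mathrm{depth}(v)$. For each of the two kinds of link, one bottom-up pass computes the minimum of $\mathrm{depth}(y)$ over the links starting in each $D(v)$. This gives the lengths of the suffixes, and a depth-first traversal gives their first elements. Lemma~\ref{lem:report} completes the proof.
\end{proof}

\section{Safety in Linear Models}\label{app:lin}

We first restrict the shape of safe hearts.

\begin{lemma}\label{lem:path}
If $k=\infty$, or $G$ is strongly connected, or $F=G$, then every $k$-st safe heart is a path.
\end{lemma}
\begin{proof}
In each case some $k$-cover visits all elements; fix one. Suppose the heart $W$ repeats an element. Let $Z$ be a shortest closed subwalk of $W$ of positive length, and let $z$ be this length. A \emph{run} of a walk is a maximal subwalk using only elements and links of $Z$. Let $w_i\dots w_j$ be the run of $W$ containing $Z$, so $j-i\ge z$. We may change the length of any run of the cover by a multiple of $z$. This affects neither the other runs nor the coverage outside $Z$.

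If $0<i$ and $j<\ell$, every occurrence of $W$ contains a whole run of length $j-i$. Making all runs longer than this gives a $W$-free cover.

Otherwise, by symmetry, $j=\ell$. Since $w_{\ell-1}$ is a split and the cover uses all links, some run of the cover ends in $w_{\ell-1}$. Give this run a length in $[z-1,2z-2]$, so that it covers $Z$, and give all other runs lengths below $z$. An occurrence of $W$ would put $w_i\dots w_\ell$ in the special run, followed by at least $z-1$ more links. That needs length at least $2z-1$. So again the cover is $W$-free.
\end{proof}

Call a walk \emph{crossing} if it is not contained in one SCC. The part of an $s$-$t$ walk inside an SCC is contiguous, and we call it a \emph{passage}.

\begin{lemma}\label{lem:shape}
Let $W$ be a safe crossing walk. All SCCs that it meets, except possibly the first and last, are trivial. If $i\ge1$ and $w_i$ is in the first SCC, then $w_{i-1}$ is its only predecessor in that SCC. The symmetric statement holds for the last SCC.
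\end{lemma}
\begin{proof}
Take any $k$-cover. If an intermediate SCC is non-trivial, make every passage through it longer than $W$. This destroys all occurrences of $W$. Next, let $w_0\dots w_j$ be the part of $W$ in the first SCC, and suppose $w_i$ has a predecessor $x\ne w_{i-1}$ there. Extend each passage ending in $w_j$ by a closed walk that ends with $xw_i\dots w_j$. Again no occurrence remains.
\end{proof}

Suppose $W$ is a path. A predecessor of an inner $w_i$ other than $w_{i-1}$ is an arc whose only successor is $w_i$, so it is outer. The same holds for successors other than $w_{i+1}$. A visit of a walk to an inner $w_i$ is a \emph{side visit} if it is not immediately preceded by $w_{i-1}$. This includes a visit at the start of the walk.

\begin{proof}[Proof of Theorem~\ref{thm:inf}]
Sufficiency holds because every cover visits $F^*$. Let $W$ be an $\infty$-st safe heart; it is a path by Lemma~\ref{lem:path}. Some $f\in F$ lies on no $W$-free $s$-$t$ walk. If $f$ is outer, then by (F1) $W$ separates $s$ from $f$ or $f$ from $t$, and Lemma~\ref{lem:forced} applies.

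Let $f$ be inner. An $s$-$f$ path glued to any $f$-$t$ path contains $W$ and visits $f$ once. So $w_\ell$ post-dominates $f$, and $w_\ell\in F^*$. By Lemma~\ref{lem:forced} it suffices to show that $s\not\preceq w_\ell$. Suppose otherwise. Then $s\preceq x$ for all $x$: an $s$-$x$ path either avoids $w_\ell$, or we can apply (F1) and (F2) at $w_\ell$. The join $w_1$ is $s$ or has an outer predecessor $x\ne w_0$. Hence some $W$-free walk from $s$ ends with a side visit to $w_1$. Continue it along $W$ to $w_\ell$, and then along a path to $t$. The result is $W$-free and visits $f$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Each condition implies safety. Suppose that $W$ is $k$-st safe and both fail. By Lemma~\ref{lem:path}, $W$ is a path. As (a) fails, each $f\in F$ lies on a $W$-free $s$-$t$ walk, so $s\preceq f\preceq t$. By (F1), $\preceq$ is a preorder on the outer elements of $F$, and each chain is visited by one $W$-free $s$-$t$ walk. As (b) fails, Dilworth's theorem gives a collection $\mathcal X$ of at most $k$ $W$-free $s$-$t$ walks covering these elements. We reach a contradiction by covering the inner elements of $F$ as well. We may assume that $W$ is non-trivial.

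\medskip\noindent\emph{Case 1: $G$ is strongly connected.}
For each inner $w_i\in F$, fix a visit to it by a $W$-free $s$-$t$ walk. Either the part up to this visit does not end with $w_0\dots w_i$, or the part from it does not begin with $w_i\dots w_\ell$. For the least $i$ of the first kind, continuing along $W$ gives a $W$-free $s$-$w_\ell$ walk $Y^-$ covering $w_i,\dots,w_\ell$. For the greatest $i$ of the second kind, we likewise get a $W$-free $w_0$-$t$ walk $Y^+$ covering $w_0,\dots,w_i$. By (F2), $w_\ell\preceq x\preceq w_0$ for all $x$. So the walk for one chain, possibly an empty chain, can begin with $Y^-$ and end with $Y^+$, omitting either if it does not exist. This gives a $W$-free $k$-cover.

\medskip\noindent\emph{Case 2: $F=G$ and $W$ lies in one SCC.}
Since $w_1$ is a join and $\mathcal X$ covers all outer elements, $\mathcal X$ makes a side visit to $w_1$. If this visit is followed by $w_2\dots w_\ell$, then $\mathcal X$ is already a cover. Otherwise insert there the closed walk that follows $W$ to $w_\ell$, takes a path to $w_0$, and returns to $w_1$. Cutting the new walk at these visits to $w_\ell$ and $w_0$ gives three $W$-free pieces. By (F1) we have a $W$-free $k$-cover.

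\medskip\noindent\emph{Case 3: $F=G$ and $W$ is crossing.}
For an inner $w_j$ outside the SCC of $w_\ell$, say that a walk \emph{merges at $j$} if it makes a side visit to $w_j$ followed by $w_{j+1}\dots w_\ell$.

Suppose first that some walk $Y$ of some $k$-cover merges, and choose it with $j$ least possible. We claim that $\mathcal X$ can be chosen to cover $w_j,\dots,w_\ell$ too. Add a new point $\mu$ to the preorder. Put $x\preceq\mu$ if some walk from $x$ ends with a side visit to $w_j$, and $\mu\preceq y$ if $w_\ell$ reaches $y$. Every walk ending in $w_j$ is $W$-free, because $w_\ell$ does not reach $w_j$. So this is again a preorder. Its chains are realised by $W$-free $s$-$t$ walks, in which $\mu$ stands for merging at $j$; a chain starting with $\mu$ uses the beginning of $Y$.

An antichain of size $k+1$ would have the form $A\cup\{\mu\}$. No element of $A$ is reachable from $w_\ell$, so the $k$ elements of $A$ are pairwise unreachable in $G$. Each walk of a $k$-cover then contains one of them. But every outer element of $Y$ is comparable with $\mu$. So there is no such antichain, and Dilworth's theorem proves the claim.

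Whether or not a merging walk exists, we can next make $\mathcal X$ cover all non-trivial SCCs. The inner elements induce no cycle, so each such SCC has an outer element. Insert at a visit to it a closed walk covering the SCC, which is $W$-free since $W$ is crossing.

As $W$ is safe, $\mathcal X$ still misses some inner $w_h$, which must be a trivial SCC. By the claim, no walk of any $k$-cover merges at an index in $\{1,\dots,h\}$. Take a $k$-cover $\mathcal Y$ and a member $Y$ containing $W$. No other member makes a side visit to any of $w_1,\dots,w_h$, since exchanging its suffix with that of $Y$ would create such a merge. In particular, $Y$ itself makes a side visit to the join $w_1$.

Let $K$ be the SCC of $w_1$, and suppose another member of $\mathcal Y$ visits $K$. Extend that member to cover $K$. Replace $Y$ by its prefix up to the side visit, glued to its suffix from $w_1$ in the occurrence of $W$. Only elements of $K$ can be lost from $Y$. So this is a $k$-cover merging at $1$, which is impossible.

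Thus only $Y$ visits $K$. The elements of $w_1,\dots,w_h$ outside $K$ are trivial SCCs by Lemma~\ref{lem:shape}. As other members make no side visits to them, by induction only $Y$ visits them. Since $\mathcal Y$ uses every link, the SCC of each of $w_1,\dots,w_h$ is left by a single link, the one on $W$. None of these SCCs contains $t$. Hence every $s$-$t$ walk through $w_1$ visits $w_h$. But $\mathcal X$ visits the arc $w_0$, and so $w_1$, and misses $w_h$. This is the required contradiction.
\end{proof}

\section{Omitted Proofs on Antichains}\label{app:anti}

\subsection{Sliding Windows}

\begin{proof}[Proof of Lemma~\ref{lem:window}]
The labels are constant on SCCs. Contract each SCC, marking it if it has a marked vertex, so that reachability is a partial order. We give one algorithm for each bound.

\medskip\noindent\emph{Time $2^{O(\kappa)}M$.}
We extend the sweep of~\cite{frontier}. Process the vertices in a topological order along which $\alpha$ is non-decreasing. Keep a counter $j$, initially $0$, and let $S$ be the set of processed marked vertices with $\beta\ge j$. After processing $v$, as long as $S$ has an antichain of size $\kappa$, set $\lambda(j)=\alpha(v)$ and increment $j$. Values never set are $N+1$. This computes $\lambda$, and $S$ never has an antichain larger than $\kappa$.

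We maintain a family of antichains of $S$, including the empty one, such that each antichain of $S$ has a member above it. When a marked $v$ arrives, add $B\cup\{v\}$ for each member $B$ that does not reach $v$. This preserves the invariant: if $A$ does not reach $v$ and $B$ is above $A$, then $B$ does not reach $v$, and $B\cup\{v\}$ is above $A\cup\{v\}$. When $j$ grows, discard the members having a vertex with $\beta<j$. By monotonicity of $\beta$, a member above a surviving antichain survives. After each step, discard every member that has another member above it. By Theorem~\ref{thm:known}(e), at most $2^\kappa$ remain.

Call a vertex \emph{live} if it belongs to a member. At most $\kappa2^\kappa$ vertices are live, and a vertex can become live only when it is processed. With each processed $v$, marked or not, store $v$ and the vertices live at that time that reach $v$. A live $u$ reaches a new vertex $v$ iff $u$ is stored with an in-neighbour of $v$. These records also decide reachability between live vertices. The cost is thus $2^{O(\kappa)}$ per vertex, edge and increment.

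\medskip\noindent\emph{Time $M^{1+o(1)}$.}
Replace each vertex $x$ by an edge $(x^-,x^+)$, and each edge $(x,y)$ by $(x^+,y^-)$. For marked $x$ define the weights
\[\omega_{ij}(x^-)=[\alpha(x)\le i],\qquad \omega_{ij}(x^+)=-[\beta(x)\ge j],\]
where brackets denote indicators. All other weights are zero. Let $\Gamma_{ij}$ be the set of marked $x$ with $\alpha(x)\le i$ and $\beta(x)<j$. Let $a_{ij}$ be the largest size of a marked antichain in $B(i,j)$. We claim that, over predecessor-closed sets $X$,
\begin{equation}\label{eq:closure}
\max_X\ \omega_{ij}(X)=|\Gamma_{ij}|+a_{ij}.
\end{equation}
A vertex of $\Gamma_{ij}$ contributes at most $1$, and one with $\alpha>i$ at most $0$. A marked $x\in B(i,j)$ contributes $1$ if $x^-\in X$ and $x^+\notin X$, and $0$ otherwise. Those contributing $1$ form an antichain. This gives the upper bound. For equality, take a largest marked antichain $A\subseteq B(i,j)$, and let $X$ be the closure of $\{x^-:x\in A\cup\Gamma_{ij}\}$. By monotonicity, $X$ has no copy of a vertex with $\alpha>i$, and no vertex of $A$ reaches $\Gamma_{ij}$. So $X$ contains no $a^+$ with $a\in A$, and \eqref{eq:closure} follows. A range tree returns $|\Gamma_{ij}|$ in polylogarithmic time.

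The weights are non-decreasing in $i$ and $j$. Let $\omega\le\omega'$ be two of these weight functions, with optimal sets $X$ and $X'$. Then
\[0\ge\omega'(X\cup X')-\omega'(X')=\omega'(X\setminus X')\ge\omega(X\setminus X')=\omega(X)-\omega(X\cap X')\ge0.\]
So $X\cap X'$ is optimal for $\omega$, and $X\cup X'$ is optimal for $\omega'$.

Since $\lambda$ is non-decreasing, we can divide and conquer. A call receives a rectangle $[i_0,i_1]\times[j_0,j_1]$ with $\lambda(j)\in[i_0,i_1]$ for all its $j$. It also receives closed sets $X_0\subseteq X_1$ such that every point of the rectangle has an optimal set between them. For the middle value $j^*$, find $i^*=\lambda(j^*)$ by binary search. Each test evaluates \eqref{eq:closure} by a closure computation on the subgraph induced by $X_1\setminus X_0$. Let $X^*$ be optimal for $(i^*,j^*)$, with $X_0\subseteq X^*\subseteq X_1$. Recurse on $[i_0,i^*]\times[j_0,j^*-1]$ with $(X_0,X^*)$, and on $[i^*,i_1]\times[j^*+1,j_1]$ with $(X^*,X_1)$. The preceding paragraph shows that the invariant is preserved.

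A call stores only its induced subgraph and the offset $\omega_{ij}(X_0)$. The offset is a function of $i$ plus a function of $j$, so it fits in two arrays indexed by the sides of the rectangle. Prefix sums update these arrays in time linear in their lengths and the subgraph size. On each recursion level the subgraphs are disjoint and the side lengths sum to $O(M)$. The closure instances therefore have total size $O(M\log^2M)$, and Theorem~\ref{thm:known}(c) gives the bound.
\end{proof}

\subsection{Wide Walks}

\begin{proof}[Proof of Lemma~\ref{lem:wide}]
Walks between elements of $C$ stay in $C$, so we ignore the rest of $G$. Mark the elements of $F$. Add a root $p^*$ with a link to every element of $P$, and write $L$ for $L_{p^*}$. Lemma~\ref{lem:forced} applies, as its proof is valid in any digraph.

\medskip\noindent(a)
Add $q^*$ with a link from every element of $Q$. Fix a $p^*$-$q^*$ path $\Pi$. Let $d_0=p^*,d_1,\dots,d_h=q^*$ be the elements common to all such paths, in order. Let $\alpha(x)$ be the least $i$ such that $d_i$ post-dominates $x$ towards $q^*$, and $\beta(x)$ the greatest $j$ such that $d_j$ dominates $x$.

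By Lemma~\ref{lem:forced}, the walks in $C$ separating all of $P$ from all of $Q$ are the suffixes $W=d_i\dots d_j$ of $L(d_j)$ with $1\le i\le j<h$. Such a $W$ separates all of $P$ from $x$ iff $\beta(x)\ge j$, and $x$ from all of $Q$ iff $\alpha(x)\le i$. So a witness lies in $B(i,j)$. It can contain some $d_c$ only if $i=j=c$, which is the excluded case of a single element of $F$.

Let $H$ be $C$ with all $d_c$ deleted, and let $x,y\in B(i,j)\cap H$ be distinct. We claim that $W$ separates $x$ from $y$ iff $x$ does not reach $y$ in $H$. Walks in $H$ are $W$-free, so consider an $x$-$y$ walk that visits some $d_c$. If $c>i$, its part up to $d_c$, continued along $\Pi$, must visit $d_i$, and this happens before $d_c$. So we may assume $c\le i$. Now $\Pi$ up to $d_c$, followed by the rest of the walk, leads from $p^*$ to $y$ and contains $W$. The part of $\Pi$ strictly before $d_c$ avoids the elements of $W$. Hence the $x$-$y$ walk contains $W$, proving the claim.

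For a link $(x,y)$ of $H$, each $d_c$ dominating $y$ dominates $x$, and each $d_c$ post-dominating $x$ post-dominates $y$. Thus both labels are non-increasing, and Lemma~\ref{lem:window} applies to the reverse of $H$. (For $\kappa=0$, set $\lambda=0$.) For each $j<h$, list the longest suffix $d_i\dots d_j$ of $L(d_j)$ with $i\ge\max\{1,\lambda(j)\}$, if there is one.

\medskip\noindent(b)
Let $S$ be the set of $v$ for which $L(v)$ contains $\rho$. By Lemma~\ref{lem:forced}, $S$ is a connected part of the dominator tree with top element $\rho$, and its tree edges are links. The only candidates are the tree paths $W_v$ from $\rho$ to $v\in S\setminus\{\rho\}$, with witnesses in $D(v)$. By \eqref{eq:extra}, the only link entering $D(v)$ comes from the parent of $v$.

Let $H$ be the subgraph induced by $D(\rho)\setminus\{\rho\}$. A walk between elements of $D(v)$ either stays in $H$ and is $W_v$-free, or visits $\rho$ and then contains $W_v$. So $W_v$ is wide iff $D(v)$ has a marked antichain of $H$ of size $\kappa$. Since $v$ reaches all of $D(v)$ in $H$ and $\kappa\ge2$, no member of such an antichain reaches $v$ in $H$.

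A depth-first traversal of $S$ assigns distinct times $\tin(u)<\tout(u)$ to its elements. For $y\in H$, put $g_0(y)=\tin(y)$ if $y\in S$. Otherwise put $g_0(y)=\tout(u)$, where $u$ is the deepest element of $S$ dominating $y$. Then $y\in D(v)$ iff $g_0(y)$ lies in $J_v=[\tin(v),\tout(v)]$. Moreover, $g_0$ can decrease along a link $(x,y)$ of $H$ only if $y\in S$ and $x\in D(y)$. Indeed, if $y\notin S$, then the element $u$ just defined dominates $x$, so $g_0(x)\le\tout(u)$. If $y\in S$ and $x\notin D(y)$, then $x$ is the parent of $y$.

Let $g(x)$ be the minimum of $g_0$ over the elements reachable from $x$ in $H$. This labelling is non-decreasing along links, and is computed in linear time on the condensation of $H$. It has two properties.
\begin{itemize}[nosep]
\item If $g(x)\in J_v$, then $x\in D(v)$. For $x$ reaches $D(v)$, and from outside it would pass through the parent of $v$, giving $g(x)<\tin(v)$.
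\item If $x\in D(v)$ does not reach $v$ in $H$, then $g(x)\in J_v$. Otherwise $x$ reaches a link $(x',y)$ with $g_0(y)<\tin(v)\le g_0(x')$. Then $y\in S$ dominates $x'$, so $\tin(y)<\tin(v)\le\tout(y)$. Thus $y$ is an ancestor of $v$ and reaches it in $H$, a contradiction.
\end{itemize}
Apply Lemma~\ref{lem:window} with $\alpha=\beta=g$. By the two properties, $W_v$ is wide iff $\lambda(\tin(v))\le\tout(v)$. List these walks.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
We build a set $\Sigma\subseteq C$ of size $O(b)$. For each terminal $r$, include $r$, one successor of $r$ in $C$, and one predecessor in $C$. Starting at $r$ itself, follow links of $C$ to the first element having at least two successors in $C$, if there is one, and include two of these successors. Do the same backwards.

Run Lemma~\ref{lem:wide}(a) on $(P\cup\{p\},Q\cup\{q\},\kappa)$ for all $p,q\in\Sigma$. If $Q=\emptyset$, run part (b) on $(P\cup\{p\},\emptyset,\kappa)$ with $\rho=p$, for all $p\in\Sigma$. If $P=\emptyset$, do the symmetric runs in the reversed graph. All walks returned are $(P,Q,\kappa)$-wide, and the time and load are as claimed.

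Let $W$ be a $(P,Q,\kappa)$-wide heart with witness $A$ that is not $\infty$-st safe. Call an outer $p\in C$ \emph{late} if $a\preceq p$ for all $a\in A$, and an outer $q\in C$ \emph{early} if $q\preceq a$ for all $a\in A$. A late $p$ can be added to $P$ without spoiling the witness. Indeed, if $p\preceq y$ with $y\in A\cup Q$, choose $a\in A\setminus\{y\}$, using $\kappa\ge2$; then $a\preceq y$ by (F1), a contradiction. Likewise an early element can be added to $Q$. If $W$ is non-trivial, then $w_0$ is late and $w_\ell$ is early by (F2). Since $P,Q\subseteq\Sigma$, one of our runs finds $W$ provided that
\begin{quote}
$\Sigma$ has a late and an early element, or $W$ is non-trivial and one of its ends is in $\Sigma$.
\end{quote}

Suppose first that no terminal is inner. Each element of $F$ is on a $W$-free $s$-$t$ walk. If $C=G$, this says that $t$ is late and $s$ is early. If $F=G$, then $W$ is non-trivial, as single elements are $\infty$-st safe. The last element $p\in C$ on a $W$-free $w_0$-$t$ walk is an exit. It is late, since $a\preceq w_0\preceq p$ for all $a\in A$. Symmetrically, some entry is early.

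Now let a terminal $w_i$ be inner. If one of $w_i,\dots,w_{\ell-1}$ has at least two successors in $C$, let $w_h$ be the first. Then $\Sigma$ contains a successor $p\ne w_{h+1}$ of $w_h$. It is outer, and the $W$-free walk $w_0\dots w_hp$ shows that it is late. Otherwise the split $w_{\ell-1}$ has only one successor in $C$. It is therefore an exit, and $w_\ell\in\Sigma$. Symmetrically, $\Sigma$ contains an early element or $w_0$.
\end{proof}

\section{Non-Strongly Connected Graphs}\label{app:general}

We prove Theorem~\ref{thm:main}(b), so $F=G$. By Lemma~\ref{lem:report}, it suffices to build a catalogue of load $2^{O(k)}$ in $2^{O(k)}m$ time. Start with the catalogue for $k=\infty$. The safe hearts still missing are non-trivial paths satisfying Theorem~\ref{thm:char}(b).

Order the SCCs topologically and call them \emph{blocks}. An $s$-$t$ walk crosses each gap between consecutive blocks once, and a $k$-cover uses all links. So each gap is crossed by at most $k$ links, and each block has at most $k$ entries and $k$ exits.

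\paragraph{The dynamic program.}
An antichain of $G$ can be chosen block by block. The \emph{state} at a gap is the set of crossing links whose first element is reachable from an element chosen so far. In a block we may choose nothing, or we may choose one element if no link of the state enters the block. The next state is determined by the old state and this decision. We represent the block by a $(\max,+)$ matrix indexed by the states before and after it. Its entries are $1$ where choosing an element makes the transition, $0$ where only choosing nothing does, and $-\infty$ otherwise. All these \emph{default} matrices, and all their prefix and suffix products, can be computed in $2^{O(k)}m$ time.

\paragraph{Hearts inside one SCC.}
Let $C$ be a non-trivial block, $P$ a set of its entries and $Q$ a set of its exits. Let $c(P,Q)$ be the largest size of an antichain $A'$ of $G\setminus C$ with two properties: walks from $A'$ enter $C$ only at $P$, and walks to $A'$ leave $C$ only from $Q$. To compute it, replace the matrix of $C$ by one that chooses nothing, forbids states with a link into $C\setminus P$, and puts a link leaving $C$ into the next state iff it starts outside $Q$. Multiplying by the stored prefix and suffix products takes $2^{O(k)}$ time. Set
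\[\kappa=\max\{0,\ k+1-c(P,Q)\}.\]

Every $(P,Q,\kappa)$-wide walk $W$ is safe. To see this, unite its witness $A$ with an optimal $A'$, obtaining at least $k+1$ elements. A walk between two of them must meet $C$. Its part in $C$ runs from $P\cup A$ to $Q\cup A$ and contains $W$.

Conversely, suppose that $W$ lies in $C$ and pairwise separates a set $A^*$ of $k+1$ elements. Let $P$ consist of the entries at which walks from $A^*\setminus C$ enter $C$, and define $Q$ symmetrically. Then $|A^*\setminus C|\le c(P,Q)$, so $|A^*\cap C|\ge\kappa$. No element outside $C$ both reaches $C$ and is reachable from it. So a $W$-free walk in $C$ violating the witness property of $A^*\cap C$ would extend to a $W$-free walk between distinct members of $A^*$. Hence $W$ is $(P,Q,\kappa)$-wide.

For each of the at most $4^k$ pairs $(P,Q)$ we add a list to the catalogue.
\begin{itemize}[nosep]
\item If $P,Q\ne\emptyset$, use Lemma~\ref{lem:wide}(a). Otherwise, if $\kappa\ge2$, use Lemma~\ref{lem:local}.
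\item If $\kappa=1$ and only $Q$ is empty, the wide walks are those separating all of $P$ from some element of $C$. List the walks $L_{p^*}(v)$, $v\in C$, with the added root $p^*$ removed. The case in which only $P$ is empty is symmetric.
\item In the remaining cases, $\kappa=0$ with one set empty or $\kappa=1$ with both empty, $G$ would have $k+1$ pairwise unreachable elements. They do not occur.
\end{itemize}
This takes $2^{O(k)}|C|$ time and adds load $2^{O(k)}$.

\paragraph{Crossing hearts.}
By Theorem~\ref{thm:known}(d), cover the condensation of $G$ by at most $k$ paths, and extend them to run from the block of $s$ to that of $t$. Two adjacent blocks are joined by a unique link, since one of them is a single arc. Traversing every visited block completely turns these paths into a $k$-cover, which contains every safe heart.

Each maximal stretch of trivial blocks on one of these paths defines a \emph{track}. If the stretch is preceded by a non-trivial block $C$, prepend the element of $C$ from which it is entered. Keep prepending as long as the first element has a unique predecessor in $C$ and this predecessor is not yet on the track. Extend the other end symmetrically. By Lemmas~\ref{lem:path} and~\ref{lem:shape}, every safe crossing heart is a subpath of a track. Each block lies in the topological range of at most $2k$ tracks.

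To test a crossing heart $W$ on a track, define a graph $G_W$. Add a copy $w_i'$ of each inner $w_i$ to the block of $w_i$, and write $w_0'=w_0$. Give each link $(w_i,y)$ with $i<\ell$ a \emph{twin} starting in $w_i'$. The twin ends in $y$ if $y\ne w_{i+1}$, in $w_{i+1}'$ if $y=w_{i+1}$ is inner, and leads nowhere if $i=\ell-1$ and $y=w_\ell$. Finally delete the original link $(w_0,w_1)$. Being at $w_i'$ records that $w_0\dots w_i$ has just been traversed. So for outer $x,y$ we have $x\preceq y$ iff $x$ reaches $y$ in $G_W$.

We run the dynamic program on $G_W$, choosing only outer elements. States now have a position for each crossing link and for its twin, so there are at most $4^k$ of them. The outer elements of a block reach each other in $G_W$, as $W$ is crossing. So at most one is chosen per block, it does not matter which, and it may be chosen iff the current state does not reach it. One search of the block per state and decision computes the matrix. The product of all matrices is the largest number of outer elements that $W$ pairwise separates.

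Few of these matrices depend on $W$.
\begin{itemize}[nosep]
\item A block not met by $W$ treats an incoming twin like the original link, and starts no twin. We define the default matrices, and their prefix and suffix products, in this way from the outset.
\item A block strictly inside $W$ is a single element $w_i$, and its matrix depends only on the track.
\item The matrix of the first block depends only on the track and $w_0$. If this block is non-trivial, then the join $w_1$ has only one predecessor in it, so $w_1$ is an entry. There are thus at most $k$ choices, and we precompute them all. The last block is symmetric.
\end{itemize}

Scan each track with two pointers, the left ranging over positions just before a join and the right over positions just after a split. Accept a pair if it does not delimit a crossing heart, or if the product is at least $k+1$. Acceptance is preserved by shrinking the interval, so both pointers only move forward. Keep the matrices of the blocks strictly between the two end blocks in a queue. Implemented by two stacks with partial products, this queue supplies its product with an amortised constant number of multiplications per operation. Each test needs a constant number of further multiplications. The total time over all tracks is $2^{O(k)}m$.

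For each right end, catalogue the longest accepted crossing heart, if any. It is safe by Theorem~\ref{thm:char}. It is bridge-like, because among any $k+1$ elements one reaches another. These walks contain all remaining safe crossing hearts, and add load at most $2k$. This completes the catalogue and the proof of Theorem~\ref{thm:main}(b).\qed

\section{Omitted Lower Bound Proofs}\label{app:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
Take a bipartite graph with $M$ edges, sides $X,Y$ of equal size $N$, and no isolated nodes. Orient its edges from $X$ to $Y$. Add nodes $\sigma,\tau,v$, with $\deg(x)+1$ arcs $(\sigma,x)$ for each $x\in X$ and $\deg(y)+1$ arcs $(y,\tau)$ for each $y\in Y$. Add arcs $a=(\tau,v)$ and $b=(v,\sigma)$. Put $s=t=v$ and $k=M+N$. The graph is strongly connected and all its paths have bounded length. It has $O(M)$ maximal safe walks, each made of three paths, so $\out=O(M)$.

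An $s$-$t$ walk that avoids $avb$ passes through the bipartite graph at most once. A $k$-cover by such walks must use each arc leaving $\sigma$, and each arc entering $\tau$, exactly once. The original edges it uses twice then form a perfect matching. Conversely, a perfect matching yields such a cover. So $avb$ is safe iff there is no perfect matching.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
Let $H$ be an acyclic graph of bounded depth with at most $M$ arcs. Let $u_1,\dots,u_g$ be distinct sources, with out-degrees $d_i\ge1$. Let $z_1,\dots,z_g$ be distinct \emph{targets}, each with an incoming arc, where $g\le\sqrt M$. Given thresholds $c_i\in\{1,\dots,g\}$, we show that one enumeration decides, for all $i$, whether $u_i$ reaches at least $c_i$ targets.

Add nodes $s,t,r$ and $p_1,\dots,p_g$ to $H$, and the following arcs.
\begin{itemize}[nosep]
\item For each arc $(x,y)$ of $H$, a new arc $(s,x)$ and a new arc $(y,t)$.
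\item For each target $z$, one more arc $(z,t)$.
\item For each $i$, the arcs $a_i=(p_i,u_i)$ and $b_i=(u_i,r)$, together with $c_i+d_i$ arcs $(s,p_i)$ and $c_i+d_i$ arcs $(r,t)$.
\end{itemize}
The result is acyclic and has $O(M)$ arcs. Let $k$ be the in-degree of $t$. Writing paths by their nodes, a $k$-cover consists of one path $sxyt$ per arc of $H$, one further path through each target, and $c_i+d_i$ paths $sp_iu_irt$ for each $i$. These have bounded length, so $\out=O(M)$. We claim that $a_iu_ib_i$ is safe iff $u_i$ reaches fewer than $c_i$ targets.

Suppose $u_i$ reaches $c_i$ targets. Remove from the cover the further paths of these targets, the $d_i$ paths belonging to the arcs of $H$ leaving $u_i$, and the paths through $p_i$. Replace them by $c_i$ paths through $p_i$ and $u_i$ to these targets and on to $t$, by $d_i$ paths $sp_iu_iyt$, and by $c_i+d_i$ paths $su_irt$. With the parallel arcs distributed among them, this is a $k$-cover avoiding $a_iu_ib_i$.

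Suppose instead that $u_i$ reaches $\zeta<c_i$ targets. Let $Y$ be the set of nodes other than $u_i$ that it reaches in $H$, and let $e$ be the number of arcs of $H$ with head in $Y$. In the new graph, exactly $e$ arcs enter $Y$. Exactly $e+\zeta$ arcs leave $Y$, all ending in $t$. Every $k$-cover uses each arc into $t$ once, so exactly $e+\zeta$ of its paths enter $Y$. At least $e-d_i$ of them are needed for the entering arcs that do not start in $u_i$. So at most $d_i+\zeta$ paths go from $u_i$ into $Y$. But at least $c_i+d_i$ paths use $a_i$, and one of them must continue along $b_i$. This proves the claim.

By simultaneous binary search, $O(\log M)$ enumerations count the targets reached by each $u_i$. Repeat after adding all arcs $(u_i,z_i)$. The count for $u_i$ is unchanged iff $u_i$ already reached $z_i$. Hence $\sqrt M$ such reachability queries can be answered in $\tilde O(M^c)$ time. Queries whose source has no outgoing arc, or whose target has no incoming arc, are answered directly.

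To detect a directed cycle with $h$ arcs, colour the nodes randomly with $\mathbb Z_h$, and keep the arcs that increase the colour by one. A given cycle survives with probability at least $h^{-h}$. Split each node of colour $0$ into a source and a target. The resulting $O(m)$ queries form $O(\sqrt m)$ batches, for a total time of $\tilde O(m^{c+1/2})$.

For triangles, let $\Delta=m^{c/2-1/4}$. Triangles through a node of degree at most $\Delta$ are found directly in $\tilde O(m\Delta)$ time. For the other $O(m/\Delta)$ nodes, take four copies of the node set, join consecutive copies according to the edges, and ask whether the first copy of the node reaches the last. This takes $O(\sqrt m/\Delta)$ batches. Both parts run in $\tilde O(m^{c/2+3/4})$ time.
\end{proof}

\end{document}
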